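\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Robust location with guaranteed efficiency]{Robust affinely equivariant location with guaranteed efficiency at every distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the line, the $\beta$-trimmed mean resists a fraction $\beta$ of outliers and has efficiency at least $(1-2\beta)^2$ relative to the mean at every distribution. A guarantee of this kind is obtained here in every dimension. For $n\ge 2d$ and $1\le k<(n-d)/2$, an affinely equivariant estimator $T$ on $\RR^d$ resists $k=\beta n$ outliers at samples in general position and satisfies
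\[
n\Cov_P(T)\le\Big[1+\frac{C\beta\log^4(1+1/\beta)}{(1-2\beta-d/n)^2}\Big]\Cov(P)
\]
for every $P$ with finite second moments, where $C$ is an absolute constant. For large $n$ the excess over 1 is optimal apart from the constant and the power of the logarithm. In high dimension the logarithm cannot be removed. A second construction starts from the $t$ functionals of location and scatter, which are shown to come from a monotone, contractive trimming of measures. An average of them over the degrees of freedom is defined, robust and Fr\'echet differentiable at every distribution, and its location part also has guaranteed efficiency.
\end{abstract}

\maketitle

\section{Introduction}

Bickel and Lehmann (1975) asked two things of a nonparametric measure of location. It should be robust, and at no distribution should it be much harder to estimate than the mean. In one dimension they found that trimmed means qualify, with efficiency at least $(1-2\beta)^2$ if a fraction $\beta$ is trimmed from each end. Dudley, Sidenko and Wang (2008), cited below as DSW, took this nonparametric view to $\RR^d$, where affine equivariance is required. They proved that the $t$ functionals are analytic on a weakly open, dense set of distributions. Their results give no guarantee of efficiency, and for $d\ge2$ the functionals are undefined outside that set.

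The main result of this paper, Theorem \ref{main}, is that affine equivariance, any breakdown point $\beta<1/2$, and guaranteed efficiency are compatible in every dimension. The guarantee is the matrix inequality in the abstract. It holds for finite samples, needs no symmetry or density, and for $n$ large compared with $d$ does not depend on $d$. Theorem \ref{lower} gives the converse. If $K_d(\beta)$ is the smallest factor by which the covariance of such an estimator can be guaranteed to be bounded by that of the mean in large samples, then
\begin{equation}\label{summary}
\frac{c\,\beta\min(d,L)}{(1-2\beta)^2}\ \le\ K_d(\beta)-1\ \le\ \frac{C\beta L^4}{(1-2\beta)^2},
\qquad L:=\log(1+1/\beta),
\end{equation}
with absolute constants $c,C>0$ (Corollary \ref{cor}). So the best guaranteed efficiency is always of order $(1-2\beta)^2$, and it tends to 1 as $\beta\to0$, uniformly in $d$. The exact univariate value is nevertheless unattainable when $d$ is large and $\beta$ is small.

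The method arose from the $t$ functionals, which are treated first. Theorem \ref{trim} shows that they are the mean and covariance of a trimmed measure. The trimming is defined for all finite measures, preserves their order, and contracts total variation. Averaging over the amount of trimming turns these properties into a variance bound. For $\eps<1/(d+1)$ one gets breakdown point at least $\eps$ at \emph{every} distribution, with efficiency at least $m(\theta)^3$, where
\begin{equation}\label{m}
\theta:=(d+1)\eps,\qquad m(\theta):=\int_\theta^1(1-\theta/t)\,dt=1-\theta-\theta\log(1/\theta).
\end{equation}
This is proved for finite samples in Theorem \ref{finite}. Theorem \ref{diff} proves it for a location-scatter functional that is Fr\'echet differentiable at every distribution, however degenerate or heavy-tailed. The norm used is a supremum over a Vapnik--Chervonenkis (VC) class. It could not be one metrizing weak convergence, by Obenchain (1971). Under this stronger form of robustness no estimator can guarantee efficiency above $(1-\theta)^2$ (Theorem \ref{lower}), so the threshold $1/(d+1)$ is exact.

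Bickel (1964) showed that coordinatewise medians and Hodges--Lehmann estimates can have arbitrarily small efficiency, even at normal distributions. Hallin and Paindaveine (2002) obtained efficiency bounds for affinely invariant rank tests under elliptical symmetry. Lopuha\"a (1992) and Zuo (2006), among others, combined a high breakdown point with high efficiency at given models. D\"umbgen, Pauly and Schweizer (2015) survey the theory of M-functionals of scatter on their usual domains. Lugosi and Mendelson (2020) bound the error of a mean estimator in each direction, under further moment conditions and without affine equivariance. Chen and Cherapanamjeri (2023) give nearly sharp bounds on the Mahalanobis error of equivariant mean estimators, for outlier fractions of order $1/d$ or less. I know of no earlier affinely equivariant estimator, for any $d\ge2$, proved to have both a positive breakdown point and a positive efficiency bound over all distributions.

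Several tools are borrowed. The passage to dimension $d+1$ is from Kent and Tyler (1991), and monotonicity arguments for scatter equations go back to Maronna (1976). The order-preserving property resembles that of Lewis weights in Cohen and Peng (2015). Brown, Hopkins and Smith (2023) obtained stable weights, for data close to an outlier-free sample, by averaging over nested largest good subsets. Section \ref{high} uses a similar averaging, together with the minimum volume ellipsoids of Rousseeuw (1985). Stretching arguments are standard in breakdown theory, e.g.\ Davies and Gather (2005), and distributions on a simplex also serve as hard cases for Chen and Cherapanamjeri.

The constant $C$ obtained here is large, and the best power of $L$ in (\ref{summary}) remains open. The estimator of Theorem \ref{main} is shown to be $\sqrt n$-consistent for a functional, but neither asymptotic normality nor fast computation is claimed for it.

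\section{Definitions and preliminaries}

Probability measures on $\RR^d$ are called \emph{laws}. The empirical measure of $X_1,\dots,X_n$, i.i.d.\ with law $P$, is $P_n$. For a finite measure $S$, write $|S|$ for its mass and $S\phi:=\int\phi\,dS$. For symmetric matrices, $A\le B$ means that $B-A$ is nonnegative definite, and $|A|$ is the operator norm.

\medskip\noindent{\bf Definitions}. An \emph{estimator} is a Borel map $T:(\RR^d)^n\to\RR^d$. It is \emph{equivariant} if it commutes with all nonsingular affine maps. Its \emph{variance ratio} $K(T)$ is the least $K\le\infty$ such that
\[
n\Cov_P(T)\le K\Cov(P)
\]
for all laws $P$ with finite second moments. Its \emph{guaranteed efficiency} is $1/K(T)$. It \emph{resists $k$ outliers} at a sample if it stays bounded when any $k$ of the points are replaced by arbitrary ones. A sample is in \emph{general position} if no hyperplane contains more than $d$ of its points. A functional has \emph{breakdown point at least $\eps$} at $P$ if for each $t<\eps$ it is bounded on the set of all laws $(1-t)P+tG$.
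\medskip

If $P$ is symmetric about a point and $T$ is equivariant, then $T$ is unbiased for that point, so $K(T)$ also bounds the ratio of mean squared errors.

The Efron--Stein inequality will be used in the form
\begin{equation}\label{ES}
\Var F\le\sum_{l=1}^nE(F-F_l)^2 .
\end{equation}
Here $F$ and the $F_l$ are square integrable functions of independent variables $X_1,\dots,X_n$, and $F_l$ does not depend on $X_l$ [Boucheron, Lugosi and Massart (2013, Theorem 3.1)]. A U-statistic with symmetric kernel $h$ of order $j$ has variance at most $(j/n)\Var h$ [Hoeffding (1948)].

Let $\EE$ be the class of sets $\{p>0\}$ for polynomials $p$ on $\RR^d$ of degree at most 4. For a finite signed measure $G$ let $\|G\|_\EE:=\sup_{E\in\EE}|G(E)|$. As $\EE$ is a VC class, $\|P_n-P\|_\EE=O_p(n^{-1/2})$ for every $P$ [Dudley (1999); see also DSW, Section 8]. Suppose $f=p/r$ on an affine subspace $J$ and $f=0$ off $J$, where $p$ and $r$ have degree at most 4 and $r>0$ on $J$. For $c>0$ the sets $\{p-cr-j\,\mathrm{dist}(\cdot,J)^2>0\}\in\EE$ decrease to $\{f>c\}$ as $j\to\infty$. Integrating over $c$, for $f$ and for $-f$, gives
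\begin{equation}\label{rat}
|Gf|\le(\sup f^++\sup f^-)\,\|G\|_\EE .
\end{equation}

\begin{lem}\label{bias}
Let $P$ have finite second moments, and let $N\le P$ be a measure with $|N|\ge m>0$. If $c$ is the mean of $N/|N|$, then $\int(x-c)(x-c)'dP\le\Cov(P)/m$.
\end{lem}

\begin{proof}
The density $w:=dN/dP$ takes values in $[0,1]$, so $\Var w\le|N|(1-|N|)$. For $v\in\RR^d$ we have $|N|\,v'(c-EX)=\Cov(w,v'X)$. Thus $(v'(c-EX))^2\le(|N|^{-1}-1)\Var(v'X)$. Add $\Var(v'X)$ to both sides.
\end{proof}

\section{The $t$ functionals as trimming}

For $x\in\RR^d$ put $z:=(x',1)'\in\RR^{d+1}$. For a nonnegative definite matrix $Q$ of order $d+1$ let
\[
q_Q(z):=\sup_v\,(2v'z-v'Qv),\qquad w_Q:=\frac1{1+q_Q},\qquad \Phi_S(Q):=\int w_Q\,zz'\,dS .
\]
On the range of $Q$ we have $q_Q(z)=z'Q^{-1}z$, with the inverse taken on that range. Off it, $q_Q=\infty$ and $w_Q=0$. From the supremum formula, $w_Q$ is nondecreasing in $Q$, and $w_{Q_j}\downarrow w_Q$ if $Q_j\downarrow Q$. The Cauchy--Schwarz inequality gives
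\begin{equation}\label{wzz}
w_Q\,zz'\le Q .
\end{equation}
So $\Phi_S$ is finite, order-preserving, and continuous along decreasing sequences. Call $Q$ an \emph{$s$-subsolution} for $S$ if $\Phi_S(Q)\ge sQ$.

The following is known [Kent and Tyler (1991) for samples; DSW, Proposition 1 and Theorem 6]. Let $\nu>1$, and suppose that
\begin{equation}\label{KT}
P(J)<(\nu+\dim J)/(\nu+d)\quad\text{for all proper affine subspaces }J.
\end{equation}
Then the equation $A=(\nu+d)\int zz'/(\nu-1+z'A^{-1}z)\,dP$ has exactly one positive definite solution. In terms of the $t_\nu$ functionals $\mu_\nu$ and $\Sigma_\nu$ of $P$, it is
\[
A=\begin{bmatrix}\Sigma_\nu+\mu_\nu\mu_\nu'&\mu_\nu\\ \mu_\nu'&1\end{bmatrix}.
\]

\begin{thm}\label{trim}
For every finite measure $S$ on $\RR^d$ and $s>0$ there is a largest $s$-subsolution $Q_s(S)$, and $\Phi_S(Q_s(S))=sQ_s(S)$. Let $N_s(S)$ be the measure with density $w_{Q_s(S)}$ with respect to $S$.

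\noindent(a) If $S\le S'$ and $s\ge s'$, then $Q_s(S)\le Q_{s'}(S')$ and $N_s(S)\le N_{s'}(S')$. If $S'\le S+G$ for a measure $G$ with $|G|<s$, then $Q_s(S')\le Q_{s-|G|}(S)$.

\noindent(b) The mass removed is
\begin{equation}\label{mass}
|S|-|N_s(S)|=\min_Wf_S(W),\qquad f_S(W):=S(z\notin W)+s\dim W .
\end{equation}
The minimum is over linear subspaces of $\RR^{d+1}$ and is attained at the range of $Q_s(S)$. Consequently $|N_s(S)|\ge|S|-(d+1)s$, and for $S\le S'$ the measure $N_s(S')-N_s(S)$ has mass at most $|S'|-|S|$.

\noindent(c) The map $s\mapsto Q_s(S)$ is continuous. If $\|S'-S\|_\EE\le\eta<s$, then
\[
Q_{s+\eta}(S)\le Q_s(S')\le Q_{s-\eta}(S).
\]

\noindent(d) If $\nu>1$, (\ref{KT}) holds and $s=1/(\nu+d)$, then $N_s(P)$ has mass $(\nu-1)/(\nu+d)$. After normalization it has mean $\mu_\nu$ and covariance $\Sigma_\nu$.
\end{thm}

\begin{proof}
Choose $\lambda_0>0$ with $\int|z|^2/(\lambda_0+|z|^2)\,dS\le s/2$. Then $\Phi_S(\lambda I)\le(s\lambda/2)I$ for all $\lambda\ge\lambda_0$. A subsolution $Q$ with largest eigenvalue $\lambda\ge\lambda_0$ would satisfy $sQ\le\Phi_S(\lambda I)\le(s\lambda/2)I$, which is impossible. So all subsolutions are at most $\lambda_0I$.

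For $0\le a\le s\lambda_0/2$, iterate the order-preserving map $Q\mapsto(\Phi_S(Q)+aI)/s$, starting from $\lambda_0I$. The iterates decrease and stay above every subsolution. Their limit $Q^a$ satisfies $\Phi_S(Q^a)+aI=sQ^a$. Thus $Q_s(S):=Q^0$ has the stated properties. As $a\downarrow0$, the $Q^a$ decrease to a subsolution which is at least $Q^0$, and so equals $Q^0$.

(a) In the first case $Q_s(S)$ is an $s'$-subsolution for $S'$. In the second, $\Phi_G(Q)\le|G|Q$ by (\ref{wzz}), so $Q_s(S')$ is an $(s-|G|)$-subsolution for $S$.

(b) For $a>0$, $Q^a$ is positive definite. For a subspace $W$, the matrix
\[
(Q^a)^{-1/2}\int_{z\in W}w_{Q^a}\,zz'\,dS\ (Q^a)^{-1/2}
\]
is at most $sI$ and has rank at most $\dim W$. Its trace is $\int_{z\in W}(1-w_{Q^a})\,dS$, which is therefore at most $s\dim W$. Letting $a\downarrow0$ gives $\int(1-w_Q)\,dS\le f_S(W)$ for $Q=Q_s(S)$.

If $V$ is the range of $Q$, then $w_Q=0$ off $V$ and
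\[
\int_{z\in V}(1-w_Q)\,dS=\tr(Q^{-1}\Phi_S(Q))=s\dim V .
\]
This proves (\ref{mass}). The two consequences follow by taking $W=\RR^{d+1}$, and by noting that the minimum is nondecreasing in $S$.

(c) Applying (\ref{rat}) and (\ref{wzz}) to the functions $w_Q(v'z)^2$ gives $\Phi_{S'}(Q)\ge\Phi_S(Q)-\eta Q$, and likewise with $S$ and $S'$ exchanged. The two inequalities follow by maximality.

Let $Q=Q_s(S)$, with range $V$. As $s'\uparrow s$, $Q_{s'}(S)$ decreases to an $s$-subsolution which is at least $Q$, and so equals $Q$. For $0<b<1$ we have $w_{bQ}>bw_Q$ on $V$, so $\Phi_S(bQ)-sbQ$ is positive definite on $V$. Hence $bQ\le Q_{s'}(S)\le Q$ for $s'>s$ close enough to $s$. This gives continuity from the right.

(d) With $Q=(\nu-1)A$, the equation for $A$ becomes $\Phi_P(Q)=sQ$. So $Q_s(P)\ge(\nu-1)A$ is positive definite, and equals $(\nu-1)A$ by uniqueness. Thus $\int zz'\,dN_s(P)=s(\nu-1)A$.
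\end{proof}

A nonsingular affine map of $x$ is a nonsingular linear map of $z$, so $N_s$ commutes with such maps. By the iteration in the proof, the weights are Borel functions of a sample. Comparing $S$ and $S'$ with their minimum shows that $N_s$ contracts total variation. Parts (b), (c) and (d) extend the $t_\nu$ functionals to all laws, continuously for $\|\cdot\|_\EE$. Part (a) recovers the breakdown point $1/(\nu+d)$ against explosion, for which see D\"umbgen and Tyler (2005).

\section{A variance bound for averaged $t$ estimators}

Adding one observation increases $N_s$ by a positive measure of mass at most 1. That measure may be concentrated on a few outlying points. But the increments for successive sample sizes add up to at most the counting measure of the sample, which suggests averaging over the sample size.

For $B\subset\{1,\dots,n\}$ let $S_B:=\sum_{i\in B}\delta_{X_i}$. Put
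\[
\widehat N:=\frac1n\sum_{j=1}^n\frac1j\binom nj^{-1}\sum_{\#B=j}N_s(S_B),
\qquad \widehat T:=\frac1{|\widehat N|}\int x\,d\widehat N .
\]

\begin{thm}\label{finite}
Let $s>0$ and $\theta:=(d+1)s/n<1$. Then $\widehat T$ is equivariant, resists any $k<s$ outliers at every sample, and has $K(\widehat T)\le m(\theta)^{-3}$.
\end{thm}

\begin{proof}
We have $\widehat N\le P_n$. By Theorem \ref{trim}(b),
\[
|\widehat N|\ge\frac1n\sum_{j=1}^n(1-\theta n/j)^+\ge m(\theta)=:m .
\]
Equivariance is clear. Let $S$ be the counting measure of a sample. After $k$ replacements, each $S_B$ is at most $S+G$ with $|G|=k$. So $\int zz'\,dN_s(S_B)\le sQ_{s-k}(S)$ by Theorem \ref{trim}(a), and $\widehat T$ stays bounded.

Let $P\phi^2<\infty$. Write $N^j:=N_s(S_{\{1,\dots,j\}})$ and $a_j:=E\,N^j\phi^2$, with $N^0=0$. As $N^j-N^{j-1}$ is a positive measure of mass at most 1,
\[
(N^j\phi-N^{j-1}\phi)^2\le N^j\phi^2-N^{j-1}\phi^2 .
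\]
By (\ref{ES}) and symmetry, $\Var(N^j\phi)\le j(a_j-a_{j-1})$. So the U-statistic with kernel $N^j\phi/j$ has variance at most $(a_j-a_{j-1})/n$. Now $\widehat N\phi$ is the average of these $n$ statistics, and variance is convex. Hence
\[
\Var(\widehat N\phi)\le a_n/n^2\le P\phi^2/n .
\]

The measure $E\widehat N$ is at most $P$ and has mass at least $m$. Let $c$ be its normalized mean, and take $\phi(x)=v'(x-c)$. Then $E\widehat N\phi=0$, and by Lemma \ref{bias},
\[
\Var(v'\widehat T)\le E\Big(\frac{\widehat N\phi}{|\widehat N|}\Big)^2\le\frac{P\phi^2}{nm^2}\le\frac{v'\Cov(P)v}{nm^3}.\qedhere
\]
\end{proof}

\section{Differentiability at every law}

Let $0<\eps<1/(d+1)$ and $\theta:=(d+1)\eps$. The population version of $\widehat N$ is
\[
\overline N(P):=\eps\int_\eps^1N_s(P)\,\frac{ds}{s^2}.
\]
It is at most $P$ and has mass at least $m(\theta)$. Let $\bar\mu(P)$ and $\overline\Sigma(P)$ be the mean and covariance of $\overline N(P)/|\overline N(P)|$. They are smooth functions of the matrix
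\begin{equation}\label{Abar}
\overline A(P):=\int zz'\,d\overline N(P)=\eps\int_\eps^1Q_s(P)\,\frac{ds}s .
\end{equation}
If all hyperplanes have $P$-measure 0, then Theorem \ref{trim}(b) and (d) show that $\bar\mu$ is the average of $\mu_\nu$ over $1<\nu<\eps^{-1}-d$, with weight proportional to $(\nu-1)/(\nu+d)$.

Call a functional $H$ \emph{Fr\'echet differentiable} at $P$ if there is a bounded Borel function $\psi$ such that, for laws $P'$ with $\eta:=\|P'-P\|_\EE\to0$,
\[
H(P')-H(P)=(P'-P)\psi+o(\eta)\quad\text{and}\quad(P'-P)\psi=O(\eta).
\]

\begin{thm}\label{diff}
The pair $(\bar\mu,\overline\Sigma)$ is an affinely equivariant location-scatter functional on the set of all laws on $\RR^d$. At every law $P$:

\noindent(a) It has breakdown point at least $\eps$.

\noindent(b) It is Fr\'echet differentiable, and $\sqrt n\,[(\bar\mu,\overline\Sigma)(P_n)-(\bar\mu,\overline\Sigma)(P)]$ is asymptotically normal with mean 0.

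\noindent(c) The asymptotic covariance of the location part is at most
\[
m(\theta)^{-2}\int(x-\bar\mu(P))(x-\bar\mu(P))'\,dN_\eps(P).
\]
If $P$ has finite second moments, this is at most $m(\theta)^{-3}\Cov(P)$.
\end{thm}

The proof uses the following fact about a single value of $s$.

\begin{lem}\label{reg}
Fix a law $P$. For all but finitely many $s>0$ there is a bounded matrix-valued function $M_s$ such that, for finite measures $S$ with $\|S-P\|_\EE\to0$,
\[
sQ_s(S)=sQ_s(P)+(S-P)M_s+O(\|S-P\|_\EE^2).
\]
Each $M_s(x)$ is nonnegative definite, with last diagonal entry at most 1.
\end{lem}

\begin{proof}
Exclude the finitely many $s$ for which two of the numbers
\[
\inf\{P(z\notin W):\dim W=j\}+sj,\qquad j=0,\dots,d+1,
\]
coincide. Let $Q:=Q_s(P)$, with range $V$. By Theorem \ref{trim}(b) there is a $g>0$ such that $f_P(W)\ge f_P(V)+g$ whenever $\dim W\ne\dim V$. If $W\ne V$ has the same dimension as $V$, then
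\[
f_P(W)+f_P(V)\ge f_P(W\cap V)+f_P(W+V)\ge2f_P(V)+2g .
\]
So if $\eta:=\|S-P\|_\EE<g/2$, then $V$ is the only minimizer of $f_S$, and is the range of $Q_s(S)$. If $V=\{0\}$, take $M_s=0$. Otherwise regard all matrices as operators on $V$.

Let $D:=Q_s(S)-Q$, which tends to 0 with $\eta$ by Theorem \ref{trim}(c). Near $Q$, the first two derivatives of $w_Qzz'$ with respect to $Q$ are bounded uniformly in $z\in V$. The derivative of $\Phi_P$ at $Q$ is the order-preserving linear map
\[
\mathcal L D:=\int_{z\in V}w_Q^2\,(z'Q^{-1}DQ^{-1}z)\,zz'\,dP .
\]
We have $\mathcal LQ=sQ-\int w_Q^2zz'\,dP\le s'Q$ for some $s'<s$. So $\mathcal L$ has norm less than $s$ for the norm $\inf\{a:-aQ\le D\le aQ\}$, and $s-\mathcal L$ is invertible.

Subtract $\Phi_P(Q)=sQ$ from $\Phi_S(Q+D)=s(Q+D)$. This gives
\begin{align*}
(s-\mathcal L)D&=(S-P)(w_{Q+D}zz')+O(|D|^2)\\
&=(S-P)(w_Qzz')+O(\eta|D|+|D|^2).
\end{align*}
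The second line uses (\ref{rat}): on $V$, the entries of $(w_{Q+D}-w_Q)zz'$ are ratios of polynomials of degree at most 4, and they are uniformly $O(|D|)$. By (\ref{rat}) again the main term is $O(\eta)$, so $|D|=O(\eta)$. The expansion follows, with $M_s:=s(s-\mathcal L)^{-1}(w_Qzz')$.

Finally, $M_s(x)$ is the right derivative at $t=0$ of $\int zz'\,dN_s(P+t\delta_x)$. The last assertion thus follows from Theorem \ref{trim}(a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
Equivariance comes from that of $N_s$. For $t<\eps\le s$, Theorem \ref{trim}(a) gives $Q_s((1-t)P+tG)\le Q_{\eps-t}(P)$. With (\ref{Abar}) and the lower bound on the mass, this proves (a).

For (b), write $Q_s:=Q_s(P)$ and $\tau(s):=\tr Q_s$. Since $Q_s(aP)=Q_{s/a}$, Lemma \ref{reg} shows that $Q_s$ has a derivative $\dot Q_s$ for all but finitely many $s$, and that
\begin{equation}\label{PM}
PM_s=-s^2\dot Q_s .
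\end{equation}
Being also continuous and monotone, $Q_s$ is locally absolutely continuous on $(0,\infty)$.

For a law $P'$ with $\eta:=\|P'-P\|_\EE<\eps/2$, and $s\ge\eps$, Theorem \ref{trim}(c) gives
\[
|Q_s(P')-Q_s|\le\tau(s-\eta)-\tau(s+\eta).
\]
Apply this to $P+t(P'-P)$ and let $t\downarrow0$. For every law $P'$ we get
\[
|(P'-P)M_s|\le2s|\tau'(s)|\,\|P'-P\|_\EE .
\]
Taking $P'=\delta_x$ and using (\ref{PM}) shows that
\[
\Psi(x):=\eps\int_\eps^1M_s(x)\,\frac{ds}{s^2}
\]
is bounded. Also $(P'-P)\Psi=O(\eta)$.

As $\eta\to0$, the quantity $\eta^{-1}|Q_s(P')-Q_s-s^{-1}(P'-P)M_s|$ tends to 0 for all but finitely many $s$. It is at most $\eta^{-1}[\tau(s-\eta)-\tau(s+\eta)]+2|\tau'(s)|$, which converges in $L^1[\eps,1]$ by absolute continuity. So its integral over $[\eps,1]$ tends to 0. By (\ref{Abar}), $\overline A$ is Fr\'echet differentiable, with $\psi=\Psi$. The chain rule, the bound $\|P_n-P\|_\EE=O_p(n^{-1/2})$ and the central limit theorem now give (b).

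For (c), fix $v\in\RR^d$, and let $a:=(v',-v'\bar\mu(P))'$ and $b:=(0,\dots,0,1)'$. The asymptotic variance of $v'\bar\mu(P_n)$ is $\Var_P(a'\Psi b)/|\overline N(P)|^2$. By Lemma \ref{reg}, $\Psi\ge0$ and $b'\Psi b\le1$, so $(a'\Psi b)^2\le a'\Psi a$. By (\ref{PM}),
\[
P\Psi=\eps(Q_\eps-Q_1)\le\eps Q_\eps=\int zz'\,dN_\eps(P).
\]
This gives the first bound. The second follows from $N_\eps(P)\le P$ and Lemma \ref{bias} applied to $\overline N(P)$.
\end{proof}

\section{High breakdown with a dimension-free guarantee}\label{high}

To resist a fraction $\eps$ of outliers, $t$ trimming removes mass up to $(d+1)\eps$. The factor $d+1$ will now be avoided by ranking the observations on a single scale. The weights will be close to $1-k/r$ at rank $r$, the analogue of the averaging over sample sizes above. The scale depends on the data, so it is randomized to limit the effect of any one observation. The randomization is then integrated out.

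Fix $0<\beta<1/2$ and $0\le\Delta\le1/2$ with $\omega:=1-2\beta-\Delta>0$. Put
\[
L:=\log(1+1/\beta)>1,\qquad\alpha:=1-\frac1{2L},\qquad k:=\beta n,
\]
where $k$ need not be an integer. For a finite measure $S$ let
\[
V_\gamma(x,S):=\inf\{\vol E:\ E\text{ an open ellipsoid},\ x\in E,\ S(E)>\gamma\}.
\]
This is nondecreasing in $\gamma$ and upper semicontinuous in $(\gamma,x)$. Let $\Gamma$ be a random variable with values in $(\beta+\Delta,1-\beta)$ such that on this interval
\[
\Pr(\Gamma>\gamma)+\beta=(1+\beta)\exp\{-L(\gamma-\beta-\Delta)/\omega\}.
\]
Let $\xi$ be uniform on $(0,1)$ and independent of $\Gamma$. It serves only to break ties.

For a fixed sample $x_1,\dots,x_n$ with empirical measure $P_n$, let $Y_i:=(V_\Gamma(x_i,P_n),\xi)$, with pairs ordered lexicographically. With probabilities and expectations taken over $(\Gamma,\xi)$, define
\[
c_i(y):=\Pr(Y_i>y),\qquad R(y):=\sum_{i=1}^nc_i(y),
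\]
\[
U(r):=\min\Big\{1,\Big(\frac{k+1}{r+1}\Big)^\alpha\Big\},\qquad u_i:=E\,U(R(Y_i)).
\]
Thus $R(Y_i)$ is a rank counted from the outside, and $u_i$ is the fraction of $x_i$ that is trimmed. The estimator is
\[
T_n:=\sum_i(1-u_i)x_i\Big/\sum_i(1-u_i).
\]

For a law $P$, similarly let $Y(x):=(V_\Gamma(x,P),\xi)$, $R_P(y):=\int\Pr(Y(x)>y)\,dP(x)$ and $U_\infty(r):=\min\{1,(\beta/r)^\alpha\}$. Put
\[
w_P(x):=1-E\,U_\infty(R_P(Y(x))),\qquad\mu(P):=\int x\,w_P\,dP\Big/\int w_P\,dP .
\]
Here $R_P(Y(X))$ is uniform on $(0,1)$ when $X$ has law $P$, so the denominator is a positive constant. An affine map multiplies all volumes by the same factor. So $T_n$ and $\mu$ are equivariant.

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following hold for all $d\ge1$, all $\beta,\Delta$ as above, and all $n\ge\max(1/\beta,1/\omega)$.

\noindent(a) $K(T_n)\le1+C\beta L^4/\omega^2$.

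\noindent(b) $T_n$ resists $\lfloor\beta n\rfloor$ outliers at every sample with at most $\Delta n$ points in each hyperplane. At every law giving each hyperplane mass at most $\Delta$, $\mu$ is defined and has breakdown point at least $\beta$.

\noindent(c) For fixed $\beta$ and $\Delta$, and every $P$ with finite second moments, $T_n-\mu(P)=O_p(n^{-1/2})$.
\end{thm}

The statement in the abstract is the case $\Delta=d/n$.

If $I$ is uniform on $\{1,\dots,n\}$, then $Y_I$ has no atoms, so $R(Y_I)$ is uniform on $(0,n)$. Hence the total amount trimmed is the same for all samples:
\begin{equation}\label{total}
\sum_iu_i=\int_0^nU(r)\,dr=:n\bar u .
\end{equation}

Part (a) rests on a deterministic inequality. For each $l$ and $i\ne l$, let $u_i^{(l)}$ be defined like $u_i$, with the same $U$ and $\Gamma$, but with $P_n-\delta_{x_l}/n$ in place of $P_n$ and with the term $l$ omitted from $R$. These numbers do not depend on $x_l$.

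\begin{lem}\label{key}
Let $n\ge\max(1/\beta,1/\omega)$. For every sample and all real $\phi_1,\dots,\phi_n$,
\[
\sum_{l=1}^n\Big[\sum_i(1-u_i)\phi_i-\sum_{i\ne l}(1-u_i^{(l)})\phi_i\Big]^2\le(1+\kappa)\sum_i\phi_i^2,
\qquad\kappa:=\frac{512L^3\bar u}{\omega^2}.
\]
\end{lem}

\begin{proof}
The deletion of $x_l$ is done in two steps.

\emph{Step 1: removing $l$ from the ranks, with the $Y_i$ unchanged.} Let $R_l:=R-c_l$ and $\tilde u_{li}:=E\,U(R_l(Y_i))$ for $i\ne l$. Define a matrix with nonnegative entries by
\[
A_{ll}:=1-u_l,\qquad A_{li}:=\tilde u_{li}-u_i\quad(i\ne l).
\]
As in (\ref{total}), $\sum_{i\ne l}\tilde u_{li}=\int_0^{n-1}U$. So each row sum is $1-\int_{n-1}^nU\le1$.

For the columns, we claim that for $0\le c\le\min(1,r)$,
\begin{equation}\label{conv}
U(r-c)-U(r)\le\frac{\alpha c\,U(r)}{\max(r,1)} .
\end{equation}
If $r\le k$, the left side is 0. Let $r>k\ge1$. The convex function $U_0(r):=((k+1)/(r+1))^\alpha$ majorizes $U$ and equals it at $r$. So the left side is at most
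\[
c\,[U_0(r-1)-U_0(r)]=c\,U(r)[(1+1/r)^\alpha-1]\le\alpha c\,U(r)/r,
\]
which proves the claim. Take $r=R(Y_i)$ and $c=c_l(Y_i)$, and note that these values of $c$ sum over $l$ to $r$. Then (\ref{conv}) gives
\[
\tilde u_{li}\le2u_i,\qquad\sum_lA_{li}\le1-u_i+\alpha u_i=1-\frac{u_i}{2L}.
\]
Let $Z:=\sum_iu_i\phi_i^2$. By the Cauchy--Schwarz inequality in each row,
\begin{equation}\label{step1}
\sum_l\Big(\sum_iA_{li}\phi_i\Big)^2\le\sum_{l,i}A_{li}\phi_i^2\le\sum_i\phi_i^2-\frac Z{2L}.
\end{equation}

\emph{Step 2: recomputing the volumes.} Let $\rho:=\exp\{L/(n\omega)\}-1$. The function $\gamma\mapsto\log(\Pr(\Gamma>\gamma)+\beta)$ is Lipschitz on $\RR$ with constant $L/\omega$. So for nondecreasing $h:\RR\to[0,1]$, integration over level sets gives
\begin{equation}\label{shift}
Eh(\Gamma+1/n)\le Eh(\Gamma)+\rho\,(Eh(\Gamma)+\beta).
\end{equation}

Fix $l$, and use primes for the quantities computed from $P_n-\delta_{x_l}/n$. Thus $u_i^{(l)}=E\,U(R_l'(Y_i'))$. From the definition of $V_\gamma$,
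\[
Y_i\le Y_i'\le Y_i^+:=(V_{\Gamma+1/n}(x_i,P_n),\xi).
\]
By (\ref{shift}), applied conditionally on $\xi$, we have $c_i\le c_i'\le c_i+\rho(c_i+\beta)$. Summing, $R_l\le R_l'\le R_l+\rho(R_l+k)$. Hence $\max(R_l',k)+1\le(1+2\rho)(\max(R_l,k)+1)$, and so
\[
(1-2\rho)\,U(R_l)\le U(R_l')\le U(R_l).
\]
The functions $U\circ R_l$ and $U\circ R_l'$ are nondecreasing. Using (\ref{shift}) again,
\[
(1-2\rho)\tilde u_{li}\le E\,U(R_l'(Y_i))\le u_i^{(l)}\le E\,U(R_l(Y_i^+))\le\tilde u_{li}+\rho(\tilde u_{li}+\beta).
\]
Since $\tilde u_{li}\ge U(n)\ge\beta$, it follows that
\[
|u_i^{(l)}-\tilde u_{li}|\le2\rho\,\tilde u_{li}\le4\rho u_i .
\]

Next, $L/(n\omega)\le\log9$. For $\beta\ge1/8$ this holds because $n\omega\ge1$. For $\beta<1/8$ we have $\omega\ge1/4$ and $L/n\le\beta L\le(\log9)/8$. Since $e^t-1\le4t$ on $[0,\log9]$, we get $n\rho\le4L/\omega$. Put $\zeta_l:=\sum_{i\ne l}(u_i^{(l)}-\tilde u_{li})\phi_i$. By the Cauchy--Schwarz inequality and (\ref{total}),
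\begin{equation}\label{step2}
\sum_l\zeta_l^2\le n\cdot16\rho^2\cdot n\bar u\,Z\le\frac{256L^2\bar u}{\omega^2}Z=\frac{\kappa Z}{2L}.
\end{equation}

The bracket in the lemma equals $\sum_iA_{li}\phi_i+\zeta_l$. Apply $(a+b)^2\le(1+\kappa)(a^2+b^2/\kappa)$ and sum over $l$. The terms in $Z$ from (\ref{step1}) and (\ref{step2}) cancel, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $\phi_i:=v'(X_i-EX_1)$. By (\ref{total}),
\[
v'(T_n-EX_1)=\frac1{n(1-\bar u)}\sum_i(1-u_i)\phi_i .
\]
So (\ref{ES}) and Lemma \ref{key} give
\[
K(T_n)\le(1+\kappa)/(1-\bar u)^2 .
\]

It remains to bound $\bar u$. For $k\le r\le n$ we have $(r+1)/(k+1)\le1/\beta$, and $\beta^{-1/(2L)}\le2$. So $U(r)\le2(k+1)/(r+1)$ there, and
\[
\bar u\le\beta+2(k+1)L/n\le5\beta L .
\]
Also $n\ge3$, so $(k+1)/(r+1)\le4/5$ for $r\ge3n/4$. As $\alpha\ge1/2$, this gives $1-\bar u\ge(1-\sqrt{4/5})/4>1/40$. Hence $K(T_n)-1\le1600(\kappa+2\bar u)$, which proves (a).

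(b) Let an ellipsoid of volume $V^*$ contain the original sample, and replace at most $k$ points. Since $\Gamma<1-\beta$, every unaltered point has $V_\Gamma(x_i,P_n)\le V^*$. So $R(y)\le k$ whenever the first coordinate of $y$ exceeds $V^*$.

It follows that if $u_i<1$, then $V_\gamma(x_i,P_n)\le V^*$ for some $\gamma>\beta+\Delta$. Then $x_i$ lies in an ellipsoid of volume at most $2V^*$ which contains more than $\Delta n$ unaltered points. Among these are $d+1$ affinely independent ones. The volume bound limits the barycentric coordinates of $x_i$ relative to them. Thus $x_i$ lies in a bounded set determined by the original sample. As $T_n$ is a convex combination of such points, it is bounded.

Now let $P$ give each hyperplane mass at most $\Delta$, and let $P'=(1-t)P+tG$ with $t<\beta$. Take an ellipsoid $E_0$ with $(1-t)P(E_0)\ge1-\beta$. By the same reasoning, any $x$ with $w_{P'}(x)>0$ lies in an ellipsoid $E$ with $\vol E\le2\vol E_0$ and $P(E)\ge\Delta+\beta-t$. All such ellipsoids meet one fixed ball. If a sequence of them were unbounded, their least widths would tend to 0. A subsequence would then lie in slabs converging to a hyperplane of $P$-measure at least $\Delta+\beta-t$, a contradiction. So $w_{P'}$ vanishes outside a bounded set not depending on $G$.

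(c) Let $\eta:=\|P_n-P\|_\EE=O_p(n^{-1/2})$. Then
\[
V_{\gamma-\eta}(x,P)\le V_\gamma(x,P_n)\le V_{\gamma+\eta}(x,P).
\]
Since $\Gamma$ has a bounded density, replacing $Y_i$ by $Y(X_i)$ changes the expectation of any monotone function with values in $[0,1]$ by $O(\eta)$. In particular $R(y)/n$ is uniformly within $O(\eta)$ of $n^{-1}\sum_i\Pr(Y(X_i)>y\mid X_i)$.

The latter is the conditional expectation, given the sample, of an empirical survival function of $n$ independent copies of $Y(X)$. So it is uniformly within $O_p(n^{-1/2})$ of $R_P(y)$. Also $U_\infty$ is Lipschitz and $\sup_r|U(nr)-U_\infty(r)|=O(1/n)$. Therefore
\[
\max_i|1-u_i-w_P(X_i)|=O_p(n^{-1/2}).
\]
The central limit theorem for $P_n(xw_P)$ and $P_nw_P$ completes the proof.
\end{proof}

\section{Limits to guaranteed efficiency}

The problem is first reduced to laws on the vertices of a simplex. Let $e_0:=0$, and let $e_1,\dots,e_d$ be the standard basis of $\RR^d$. For $F\in\RR^d$ put $F_0:=1-\sum_{i=1}^dF_i$, so that $F_0,\dots,F_d$ are barycentric coordinates.

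\begin{lem}\label{simplex}
Let $n>d$. Let $T$ be equivariant, have $K(T)\le K<\infty$, and resist $k$ outliers at every sample in general position. Then there is a map $F:\{0,\dots,d\}^n\to\RR^d$ such that:

\noindent(i) $n\Cov F(B)\le K\Cov(e_{B_1})$ whenever $B_1,\dots,B_n$ are i.i.d.;

\noindent(ii) $F(b)=e_j$ if $b_l=j$ for all but at most $k$ indices $l$;

\noindent(iii) for $1\le i\le d$, $F_i(b)=0$ if $b_l\ge i$ for at most $k$ indices $l$.

\noindent If $T$ resists $k$ outliers at every sample, one can also have:

\noindent(iv) for $0\le i\le d$, $F_i(b)=0$ if $b_l=i$ for at most $k$ indices $l$.
\end{lem}

\begin{proof}
Let $Z_1,\dots,Z_n$ be independent standard normal vectors. For $\Lambda=\mathrm{diag}(\delta_1,\dots,\delta_d)$ with positive rational entries, let $T^\Lambda(b)$ be the value of $T$ at the sample $X_l:=e_{b_l}+\Lambda Z_l$.

In case (ii), the sample $\Lambda^{-1}(X_l-e_j)$ differs from $(Z_l)$ in at most $k$ places. So $|T^\Lambda(b)-e_j|/|\Lambda|$ is almost surely bounded over all $\Lambda$.

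In case (iii), divide coordinates $i,\dots,d$ of the sample by $\delta_i,\dots,\delta_d$. The result differs in at most $k$ places from the sample whose $l$th point has its first $i-1$ coordinates from $X_l$ and the others from $Z_l$. That sample is almost surely in general position and does not involve $\delta_i,\dots,\delta_d$. So for fixed $\delta_1,\dots,\delta_{i-1}$, the ratio $|T_i^\Lambda(b)|/\delta_i$ is almost surely bounded over all $\delta_i,\dots,\delta_d$.

Choose $\delta_1,\delta_2,\dots,\delta_d$ small in that order. This gives a sequence $\Lambda\to0$ along which, in probability, $T^\Lambda(b)\to e_j$ in all cases (ii) and $T_i^\Lambda(b)\to0$ in all cases (iii). For i.i.d.\ $B_l$ independent of the $Z_l$,
\begin{equation}\label{blob}
n\Cov T^\Lambda(B)\le K(\Cov(e_{B_1})+\Lambda^2).
\end{equation}
Take the $B_l$ uniform. The variances are bounded and $T^\Lambda(0,\dots,0)\to0$, so the means are bounded. Hence each $T^\Lambda(b)$ is bounded in $L^2$. Along a subsequence, $F(b):=\lim ET^\Lambda(b)$ exists for all $b$. Uniform integrability gives (ii) and (iii). Taking the conditional expectation given $B$ can only decrease the covariance in (\ref{blob}), so (i) holds.

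If $T$ resists $k$ outliers at every sample, take $F(b):=T(e_{b_1},\dots,e_{b_n})$. There are affine maps that fix each $e_j$ with $j\ne i$ and multiply the $i$th barycentric coordinate by an arbitrarily large factor. In case (iv) they move at most $k$ sample points, so $F_i(b)=0$. Finally, (iv) implies (ii) and (iii).
\end{proof}

\begin{thm}\label{lower}
Let $0<\beta<1/2$ and $K<\infty$. Suppose that for infinitely many $n$ there is an equivariant estimator on $\RR^d$ with variance ratio at most $K$ which resists $k_n$ outliers at every sample in general position, where $k_n/n\to\beta$. Then:

\noindent(a) $K^{-1/2}\le1-2\beta$.

\noindent(b) $K^{-1/2}\le1-M\beta/8$, where $M:=\min\{d,\lfloor\log_4(2/(3\beta))\rfloor\}$.

\noindent(c) If the estimators resist $k_n$ outliers at every sample, then $K^{-1/2}\le1-(d+1)\beta$. In particular $\beta<1/(d+1)$.
\end{thm}

\begin{proof}
Take $F$ from Lemma \ref{simplex}. For a probability vector $p$ on $\{0,\dots,d\}$ put
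\[
t_i(p):=\sqrt K\,p_i-E_pF_i(B),\qquad t(A):=\sum_{i\in A}t_i .
\]
For $\phi\in\RR^{d+1}$, the \emph{tilt} of $p$ by $\phi$ is the path $p^s_i\propto p_i\exp(s\phi_i)$. By (i) and the Cauchy--Schwarz inequality,
\begin{align*}
\frac d{ds}E_{p^s}\sum_i\phi_iF_i&=\Cov\Big(\sum_i\phi_iF_i,\ \sum_l\phi_{B_l}\Big)\\
&\le\sqrt K\,\Var\phi_{B_1}=\sqrt K\frac d{ds}\sum_i\phi_ip_i^s .
\end{align*}
Therefore
\begin{equation}\label{mono}
\sum_i\phi_it_i(p^s)\ \text{ is nondecreasing in }s .
\end{equation}
Also, $\Var_pF_i=O(1/n)$. So if $F_i$ equals a constant $c$ with probability tending to 1 under a fixed $p$, then $E_pF_i\to c$. Below, $0<b<\beta$, and $o(1)$ refers to $n\to\infty$.

(a) Let $p$ be supported on $\{0,1\}$. Tilt by the indicator of $\{1\}$, from $p_1=b$ to $p_1=1-b$. By (ii), $E_pF_1$ goes from $o(1)$ to $1-o(1)$. So (\ref{mono}) gives $\sqrt K(1-2b)\ge1$. Let $b\uparrow\beta$.

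(c) Assume also $b<1/(d+1)$. Let $p_1=\dots=p_d$, and tilt by the indicator of $A:=\{1,\dots,d\}$, from $p(A)=db$ to $p(A)=1-b$. By (iv), $E_p\sum_{i\in A}F_i$ goes from $o(1)$ to $1-o(1)$. So $\sqrt K(1-(d+1)b)\ge1$. Let $b\uparrow\min\{\beta,1/(d+1)\}$.

(b) Suppose $M\ge1$. Let $A_j:=\{j,\dots,M\}$ and $A:=A_1$. The vectors $p$ used will be proportional to weights $a_i$ with $a_0=1$ and $a_i=0$ for $i>M$. By (iii),
\begin{equation}\label{top}
t(A_j)=\sqrt K\,p(A_j)+o(1)\quad\text{if }p(A_j)\le b .
\end{equation}
Start with $a(A_j)=2^{-j}b$ for $j=1,\dots,M$. Then $t(A)\ge-o(1)$.

Perform $M$ stages. In stage $j$, tilt by $\phi=2\cdot1_A-1_{A_j}$ for a time $s=\log2$. This doubles the weights on $A_j$ and quadruples those on $A\setminus A_j$. The weight of $A_j$ has been doubled in each earlier stage, so in stage $j$ it goes from $b/2$ to $b$. At all times $a(A)\le4^Mb/2\le1/3$. So in stage $j$, $p(A_j)$ goes from at most $b/2$ to a value between $3b/4$ and $b$.

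By (\ref{mono}), $2t(A)-t(A_j)$ does not decrease in stage $j$. By (\ref{top}), $t(A)$ therefore increases by at least $\sqrt K\,b/8-o(1)$. After the last stage,
\[
t(A)\ge\sqrt K\,Mb/8-o(1).
\]

Finally tilt by $1_A$ and let $s\to\infty$. Then $t(A)$ does not decrease, and $p$ converges to a vector with support $A$. Under that vector $1_A(B_1)$ is constant, so $\sum_{i\in A}F_i(B)$ is constant by (i). Its value at $B=(1,\dots,1)$ is 1, by (ii). Thus $t(A)=\sqrt K-1$ there. It follows that $\sqrt K-1\ge\sqrt K\,Mb/8$. Let $b\uparrow\beta$.
\end{proof}

Let $K_d(\beta)$ be the infimum of all $K$ for which the hypothesis of Theorem \ref{lower} can be met.

\begin{cor}\label{cor}
There are absolute constants $c,C>0$ such that (\ref{summary}) holds for all $d\ge1$ and $0<\beta<1/2$.
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{main} with $\Delta=d/n$ and $n\to\infty$. If $\beta\ge1/6$, then $L\le\log7$, and Theorem \ref{lower}(a) gives $K_d(\beta)-1\ge2\beta/(1-2\beta)^2$. If $\beta<1/6$, then $(1-2\beta)^{-2}\le9/4$ and $M$ is at least a constant times $\min(d,L)$. In that case use Theorem \ref{lower}(b), which gives $K_d(\beta)-1\ge M\beta/4$.
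\end{proof}

\noindent{\bf Remark}. For $d=1$, the sum of the middle $n-2k$ order statistics is 1-Lipschitz in each observation. Applying (\ref{ES}), with $X_l$ replaced by $EX_1$ in $F_l$, shows that the trimmed mean has variance ratio at most $(1-2k/n)^{-2}$. Hence $K_1(\beta)=(1-2\beta)^{-2}$. By Theorem \ref{lower}(b), $K_d(\beta)>K_1(\beta)$ as soon as $M>16$.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

{\sc Bickel}, P. J. (1964). On some alternative estimates for shift in the $p$-variate one sample problem. {\it Ann. Math. Statist.} {\bf 35}, 1079--1090.

{\sc Bickel}, P. J., and {\sc Lehmann}, E. L. (1975). Descriptive statistics for nonparametric models II. Location. {\it Ann. Statist.} {\bf 3}, 1045--1069.

{\sc Boucheron}, S., {\sc Lugosi}, G., and {\sc Massart}, P. (2013). {\it Concentration Inequalities}. Oxford University Press.

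{\sc Brown}, G., {\sc Hopkins}, S. B., and {\sc Smith}, A. (2023). Fast, sample-efficient, affine-invariant private mean and covariance estimation for subgaussian distributions. arXiv:2301.12250.

{\sc Chen}, Z., and {\sc Cherapanamjeri}, Y. (2023). Statistical barriers to affine-equivariant estimation. arXiv:2310.10758.

{\sc Cohen}, M. B., and {\sc Peng}, R. (2015). $\ell_p$ row sampling by Lewis weights. {\it Proc. 47th ACM Symp. Theory of Computing}, 183--192.

{\sc Davies}, P. L., and {\sc Gather}, U. (2005). Breakdown and groups. {\it Ann. Statist.} {\bf 33}, 977--1035.

{\sc Dudley}, R. M. (1999). {\it Uniform Central Limit Theorems}. Cambridge University Press.

{\sc Dudley}, R. M., {\sc Sidenko}, S., and {\sc Wang}, Z. (2008). Differentiability of M-functionals of location and scatter based on t likelihoods. arXiv:0801.3052. Shorter version in {\it Ann. Statist.} {\bf 37} (2009), 939--960.

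{\sc D\"umbgen}, L., {\sc Pauly}, M., and {\sc Schweizer}, T. (2015). M-functionals of multivariate scatter. {\it Statist. Surveys} {\bf 9}, 32--105.

{\sc D\"umbgen}, L., and {\sc Tyler}, D. E. (2005). On the breakdown properties of some multivariate M-functionals. {\it Scand. J. Statist.} {\bf 32}, 247--264.

{\sc Hallin}, M., and {\sc Paindaveine}, D. (2002). Optimal tests for multivariate location based on interdirections and pseudo-Mahalanobis ranks. {\it Ann. Statist.} {\bf 30}, 1103--1133.

{\sc Hoeffding}, W. (1948). A class of statistics with asymptotically normal distribution. {\it Ann. Math. Statist.} {\bf 19}, 293--325.

{\sc Kent}, J. T., and {\sc Tyler}, D. E. (1991). Redescending $M$-estimates of multivariate location and scatter. {\it Ann. Statist.} {\bf 19}, 2102--2119.

{\sc Lopuha\"a}, H. P. (1992). Highly efficient estimators of multivariate location with high breakdown point. {\it Ann. Statist.} {\bf 20}, 398--413.

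{\sc Lugosi}, G., and {\sc Mendelson}, S. (2020). Multivariate mean estimation with direction-dependent accuracy. arXiv:2010.11921.

{\sc Maronna}, R. A. (1976). Robust $M$-estimators of multivariate location and scatter. {\it Ann. Statist.} {\bf 4}, 51--67.

{\sc Obenchain}, R. L. (1971). Multivariate procedures invariant under linear transformations. {\it Ann. Math. Statist.} {\bf 42}, 1569--1578.

{\sc Rousseeuw}, P. J. (1985). Multivariate estimation with high breakdown point. In {\it Mathematical Statistics and Applications}, Vol. B, 283--297. Reidel, Dordrecht.

{\sc Zuo}, Y. (2006). Multidimensional trimming based on projection depth. {\it Ann. Statist.} {\bf 34}, 2211--2251.

\endgroup
\end{document}
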